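\documentclass[11pt, a4paper, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks, citecolor=blue]{hyperref}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\FW}{\mathrm{FW}}
\newcommand{\meas}{\mathrm{meas}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Sharp weak-type bounds for multilinear singular integrals]{Sharp weighted weak-type bounds for multilinear singular integrals}
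\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal dependence on the multilinear Muckenhoupt characteristic in the weighted weak-type bounds for operators with sparse form domination, for every $\vec p\in[1,\infty]^m$ with $p<\infty$. In the change of measure setting it is a power whose exponent is a harmonic mean, except at $\vec p=(1,\ldots,1)$, where a logarithm appears. We also find the optimal power in the multiplier setting. The bounds are attained by a multilinear Riesz transform. They improve, and in two places correct, results of Nieraeth, Stockdale, and Sweeting.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a Calder\'on--Zygmund operator, $p\in[1,\infty)$, and $u\in A_p$. There are two weighted weak-type inequalities for $T$, depending on whether the weight changes the measure or multiplies the function:
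\[
\|Tf\|_{L^{p,\infty}(\R^d,u)}\lesssim_u\|f\|_{L^p(\R^d,u)}
\quad\text{and}\quad
\|u^{1/p}Tf\|_{L^{p,\infty}(\R^d)}\lesssim_u\|f\|_{L^p(\R^d,u)}.
\]
The optimal constants are known in both. In the first, the constant is $[u]_{A_p}$ for $p>1$ \cite{HLMORSU12}, and $[u]_{A_1}(1+\log[u]_{A_1})$ for $p=1$ \cite{LOP09,LNO20}. In the second it is $[u]_{A_p}^{\max(1,2/p)}$, see \cite{Hy12,CS23,LLOR23,LLOR24}; the range $1<p<2$ was completed recently in \cite{BYY26}.

Multilinear Calder\'on--Zygmund operators and their weight classes were developed in \cite{GT02,LOPTT09}. The sharp strong-type bound for them is known \cite{LMS14,CR16,LN19}. Weak-type bounds were studied in \cite{LS14,Zor19,Zh23} and by Nieraeth, Stockdale, and Sweeting \cite{NSS24}, who left the question of sharpness for $m>1$ open.

\vspace{.05in}
\emph{We find the optimal multilinear weak-type bounds in both settings and in the whole range of exponents, assuming only sparse form domination.}
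\vspace{.05in}

Write $\avg{f}_{q,Q}:=|Q|^{-1/q}\|f\|_{L^q(Q)}$. An $m$-sublinear operator $T$ satisfies \emph{sparse form domination} if, for all bounded compactly supported $f_1,\ldots,f_m,g$, there is a sparse collection $\mc S$ with
\[
\int_{\R^d}|T\vec f||g|\dd x\lesssim\sum_{Q\in\mc S}\Big(\prod_{j=1}^m\avg{f_j}_{1,Q}\Big)\avg{g}_{1,Q}|Q|.
\]
Multilinear Calder\'on--Zygmund operators have this property \cite{CR16,LN19,DHL18}. One of them is the Riesz transform
\[
\mc R\vec f(x):=\mathrm{p.v.}\int_{(\R^d)^m}\frac{x^1-y_1^1}{\big(\sum_{j}|x-y_j|^2\big)^{(md+1)/2}}\prod_{j=1}^mf_j(y_j)\dd\vec y,
\]
where the superscript denotes the first coordinate.

Throughout, $\vec p\in[1,\infty]^m$ and $\frac1p:=\sum_j\frac1{p_j}>0$. Since the hypothesis on $T$ is symmetric, we order the exponents so that
\[
p_1\geq p_2\geq\cdots\geq p_m.
\]
Given weights $\vec w=(w_1,\ldots,w_m)$, put $w:=\prod_jw_j$, $v:=w^p$, and $v_j:=w_j^{-p_j'}$ when $p_j>1$. We write $\vec w\in A_{\vec p}$ if
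\[
[\vec w]_{\vec p}:=\sup_Q\avg{w}_{p,Q}\prod_{j=1}^m\avg{w_j^{-1}}_{p_j',Q}<\infty.
\]
For $m=1$ this equals $[v]_{A_p}^{1/p}$. Let $\|\vec f\|_{L^{\vec p}_{\vec w}}:=\prod_j\|f_jw_j\|_{L^{p_j}(\R^d)}$. We denote by $\|T\|_{\meas}$ and $\|T\|_{\mult}$ the best constants in
\[
\|T\vec f\|_{L^{p,\infty}(\R^d,v)}\leq C\|\vec f\|_{L^{\vec p}_{\vec w}}
\quad\text{and}\quad
\|wT\vec f\|_{L^{p,\infty}(\R^d)}\leq C\|\vec f\|_{L^{\vec p}_{\vec w}},
\]
respectively, for bounded compactly supported $f_j$.

\begin{TheoremLetter}\label{thm:A}
Set
\[
\gamma:=\max_{J\subsetneq\{1,\ldots,m\}}\frac{1+|J|}{\frac1p+\sum_{j\in J}\frac1{p_j'}},
\qquad
\Phi(t):=\begin{cases}t^\gamma&\text{if }\vec p\neq(1,\ldots,1),\\ t(1+\log t)&\text{if }\vec p=(1,\ldots,1).\end{cases}
\]
If $T$ satisfies sparse form domination and $\vec w\in A_{\vec p}$, then
\[
\|T\|_{\meas}\lesssim\Phi([\vec w]_{\vec p}).
\]
Conversely, $\sup\{\|\mc R\|_{\meas}:[\vec w]_{\vec p}\leq t\}\gtrsim\Phi(t)$ for all $t\geq1$.
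\end{TheoremLetter}

Thus $\gamma$ is the largest harmonic mean of $p$ and at most $m-1$ of the $p_j'$. For $m=1$ it is $p$, and for $m=2$ it is
\[
\gamma=\max\Big(p,\frac{2p_1}{p_1+1}\Big).
\]
The first part of \cite[Theorem~A]{NSS24} gives the exponent $p+1$, and the strong-type bound gives $\beta:=\max(p,p_1',\ldots,p_m')$. At $\vec p=(2,2)$ both equal $2$, whereas $\gamma=\frac43$. At $\vec p=(1,1)$ the bound $t^{3/2}$ is replaced by $t(1+\log t)$. It is recorded in \cite{Zh23} that the optimal exponent was expected to be $p$, as in the linear case. For $m\geq2$, Theorem~\ref{thm:A} shows that this happens only when $p=\beta$. In all other cases $p<\gamma<\beta$.

Our next result involves the Fujii--Wilson constant $[u]_{\FW}:=\sup_Qu(Q)^{-1}\int_QM(u\ind_Q)\dd x$.

\begin{TheoremLetter}\label{thm:B}
Let $T$ satisfy sparse form domination and let $\vec w\in A_{\vec p}$.
\begin{enumerate}[\rm(i)]
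\item If $\vec p\neq(1,\ldots,1)$, then $\|T\|_{\meas}\lesssim[v]_{\FW}^{1/p_1'}[\vec w]_{\vec p}$.
\item If $\vec p=(1,\ldots,1)$, then $\|T\|_{\meas}\lesssim(1+\log[v]_{\FW})[\vec w]_{\vec p}$.
\item If $p>1$, then
\[
\|T\|_{\meas}\lesssim[v]_{\FW}^{1/p'}\max_{1\leq k\leq m}\prod_{j\neq k}\min\big([v]_{\FW},[v_j]_{\FW}\big)^{1/p_j}\,[\vec w]_{\vec p}.
\]
\end{enumerate}
Each bound is attained by $\mc R$, up to constants, along a family of weights with $[v]_{\FW}\to\infty$.
\end{TheoremLetter}

Parts (i) and (ii) improve the bound $[v]_{\FW}[\vec w]_{\vec p}$ of \cite[Theorem~A]{NSS24} whenever $p_1<\infty$. For $m=1$ they are the sharp linear estimates, including the logarithmic one, which was not expected in \cite{NSS24} to extend to $m>1$. Part (iii) refines \cite[Theorem~1.2]{LS14}, which has $[v_j]_{\FW}$ in place of the minimum.

\begin{TheoremLetter}\label{thm:C}
If $T$ satisfies sparse form domination, $\vec w\in A_{\vec p}$, and $\rho\geq\max(1,p)$, then
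\begin{equation}\label{eq:multmixed}
\|T\|_{\mult}\lesssim_\rho[v]_{\FW}^{\sum_{j=1}^m(1-\rho/p_j')_+}[\vec w]_{\vec p}^\rho.
\end{equation}
Consequently $\|T\|_{\mult}\lesssim[\vec w]_{\vec p}^\delta$, where
\[
\delta:=\min_{\rho\geq\max(1,p)}\Big(\rho+p\sum_{j=1}^m\Big(1-\frac{\rho}{p_j'}\Big)_+\Big).
\]
If $m\geq2$, then $\sup\{\|\mc R\|_{\mult}:[\vec w]_{\vec p}\leq t\}\gtrsim t^\delta$ for all $t\geq1$.
\end{TheoremLetter}

For instance, $\delta=2$ when $m\geq2$ and $p\leq2/m$. In contrast with \cite[Theorem~B]{NSS24}, no domination of $\ell^p$ type is needed when $p<1$. The optimal exponent for $m=1$ is the one recalled above.

Our lower bounds contradict three earlier statements for $m\geq2$: the second estimate of \cite[Theorem~A]{NSS24}, its bilinear predecessor \cite[Theorem~1.1]{Zh23}, and the case $p<1$ of \cite[Theorem~B]{NSS24}. (We refer to the arXiv versions.) For example, the first two give the exponent $2$ at $\vec p=(6,6)$, where $\gamma=3$. Appendix~\ref{app} gives the details. None of these statements is used here.

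The upper bounds rest on two facts. First, the characteristic limits the \emph{product} of the rates at which $v,v_1,\ldots,v_m$ can concentrate, not only each rate separately (Lemma~\ref{lem:product}). Second, away from a family of stopping cubes, these weights cannot all concentrate at once (Lemma~\ref{lem:stopping}). The first fact is the H\"older argument familiar from the strong-type theory \cite{LMS14,LN19}. The second uses parallel stopping times as in \cite{LS14,DHL18,NSS24} and the pigeonholing of the characteristic from \cite{LPR10}. Our power weights are variants of those in \cite{LMS14}. The other two examples are in the spirit of the linear constructions in \cite{RT12,LNO20} and \cite{LLOR23,LLOR24}, respectively.

Section~\ref{sec:prelim} contains preliminaries. The upper bounds of Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:AB}, and that of Theorem~\ref{thm:C} in Section~\ref{sec:C}. All lower bounds are proved in Section~\ref{sec:lower}.

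\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Implicit constants may depend on $d$, $m$, $\vec p$, and $T$, but never on the weights.
\begin{itemize}
\item A weight is a measurable function that is positive and finite a.e. If $\vec w\in A_{\vec p}$, then $v$ and the $v_j$ are locally integrable.
\item We put $a_j:=\frac1{p_j}$ and $b_j:=1-a_j$ for $1\leq j\leq m$, and $a_0:=1-\frac1p$, $b_0:=\frac1p$, $v_0:=v$. Thus $\sum_{j=0}^ma_j=1$ and $\sum_{j=0}^mb_j=m$. Note that $a_0$ may be negative.
\item $\mc J:=\{1\leq j\leq m:p_j<\infty\}$. In products, factors with exponent $0$ are omitted.
\item $K_Q:=\avg{w}_{p,Q}\prod_j\avg{w_j^{-1}}_{p_j',Q}$ and $K:=[\vec w]_{\vec p}$. By H\"older's inequality, $1\leq K_Q\leq K$.
\item $\lambda_Q:=\prod_{j=1}^m\avg{f_j}_{1,Q}$, and $\mc S(P):=\{Q\in\mc S:Q\subseteq P\}$.
\end{itemize}
We use two standard facts. By \cite{LOPTT09,HP13},
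\begin{equation}\label{eq:FWK}
[v]_{\FW}\lesssim[v]_{A_{mp}}\leq K^p.
\end{equation}
By the sharp reverse H\"older inequality of \cite{HP13}, there is $c_d>0$ such that
\begin{equation}\label{eq:Ainfty}
\frac{v(G)}{v(Q)}\leq2\Big(\frac{|G|}{|Q|}\Big)^{c_d/[v]_{\FW}}\qquad\text{for all cubes $Q$ and measurable }G\subseteq Q.
\end{equation}

\subsection{Dyadic analysis}
A collection $\mc S$ of cubes is $\eta$-sparse if there are disjoint sets $E_Q\subseteq Q$, $Q\in\mc S$, with $|E_Q|\geq\eta|Q|$. In the definition of sparse form domination, $\eta$ is any fixed parameter. There are $3^d$ dyadic grids such that every cube lies in a cube of comparable size from one of them \cite{LN19}. Hence a sparse form is dominated by $3^d$ dyadic ones. From now on, a sparse collection lies in one of these grids $\mc D$ and is $\eta$-sparse for a fixed $\eta\leq\frac12$.

For a locally integrable weight $u$, the dyadic maximal operator $M^{\mc D,u}$ with respect to $u\dd x$ is of weak type $(1,1)$ and bounded on $L^q(u)$ for $q>1$, uniformly in $u$. Sparseness gives
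\begin{equation}\label{eq:FWpack}
\sum_{Q\in\mc S(P)}u(Q)\leq\eta^{-1}[u]_{\FW}\,u(P).
\end{equation}

The first lemma is a form of \cite[Lemma~3.3]{NSS24} in which we track the constant.

\begin{lemma}\label{lem:decay}
Let $\mc S$ be sparse, $P\in\mc S$, and let $\nu_0,\ldots,\nu_m$ be measures. If $\theta>0$, $\theta_j\geq0$, and $\theta+\sum_j\theta_j=1$, then
\[
\sum_{Q\in\mc S(P)}|Q|^\theta\prod_j\nu_j(Q)^{\theta_j}\lesssim\frac1\theta|P|^\theta\prod_j\nu_j(P)^{\theta_j}.
\]
\end{lemma}

\begin{proof}
Let $V_n$ be the sum of the measures of the cubes of generation at least $n$ in $\mc S(P)$. Sparseness gives $V_0\leq\eta^{-1}|P|$ and $V_n\leq\eta^{-1}(V_n-V_{n+1})$, so $V_n\leq\eta^{-1}(1-\eta)^n|P|$. The cubes of one generation are disjoint. Apply H\"older's inequality to each generation and sum $(1-\eta)^{n\theta}$ over $n$.
\end{proof}

For $Q\in\mc S$ and $0\leq j\leq m$, let $\varepsilon_j(Q):=v_j(E_Q)/v_j(Q)$ if $b_j>0$.

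\begin{lemma}\label{lem:product}
If $\tau\geq0$ and $0\leq e_j\leq\tau b_j$ for $0\leq j\leq m$, then
\[
1\lesssim_\tau K^\tau\prod_{j=0}^m\varepsilon_j(Q)^{e_j}\qquad\text{for all }Q\in\mc S.
\]
\end{lemma}

\begin{proof}
Since $w\prod_jw_j^{-1}=1$, H\"older's inequality gives
\[
\eta^m|Q|^m\leq|E_Q|^m\leq\|w\|_{L^p(E_Q)}\prod_{j=1}^m\|w_j^{-1}\|_{L^{p_j'}(E_Q)}\leq K|Q|^m\prod_{j=0}^m\varepsilon_j(Q)^{b_j}.
\]
Raise this to the power $\tau$ and use $\varepsilon_j(Q)\leq1$.
\end{proof}

\subsection{Reduction to a major subset}\label{sec:reduction}
Let $(u,\omega):=(v,1)$ in the change of measure setting, and $(u,\omega):=(1,w)$ in the multiplier setting. To bound the corresponding norm of $T$ by a multiple of $B$, it suffices to prove the following. For all $\vec f$ and all $E$ with $0<u(E)<\infty$, there is $E'\subseteq E$ with $u(E')\geq\frac12u(E)$ such that
\begin{equation}\label{eq:goal}
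\sum_{Q\in\mc S}\lambda_Q\int_{Q\cap E'}\omega u\dd x\lesssim B\|\vec f\|_{L^{\vec p}_{\vec w}}\,u(E)^{1-\frac1p}
\end{equation}
for all finite sparse $\mc S$. Indeed, let $E$ be a bounded subset of $\{\omega|T\vec f|>t\}$ on which $w$ is bounded. Sparse form domination with $g=\omega u\ind_{E'}$ gives $t\,u(E)^{1/p}\lesssim B\|\vec f\|_{L^{\vec p}_{\vec w}}$, and such sets exhaust the level set.

By homogeneity of \eqref{eq:goal}, we assume $f_j\geq0$ and $\|f_jw_j\|_{L^{p_j}}=u(E)^{a_j}$. Its right-hand side is then $Bu(E)$.

Fix a grid $\mc D$. For $j\in\mc J$ and $Q\in\mc D$, define a measure $\nu_j$ and a number $\ell_j(Q)$ by
\begin{alignat*}{3}
\nu_j&:=v_j\dd x,\qquad&\ell_j(Q)&:=\sup_{Q\subseteq R\in\mc D}\Big(\frac1{v_j(R)}\int_Rf_j\dd x\Big)^{p_j}\qquad&&\text{if }p_j>1,\\
\nu_j&:=f_j\dd x,&\ell_j(Q)&:=\essinf_Qw_j&&\text{if }p_j=1.
\end{alignat*}
In both cases $\ell_j(Q)\geq\ell_j(R)$ whenever $Q\subseteq R$. Put
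\[
c_j(Q):=\ell_j(Q)\nu_j(Q),\qquad\ell_j^*:=\sup_{Q\in\mc D}\ell_j(Q)\ind_Q,\qquad\dd\mu_j:=\ell_j^*\dd\nu_j.
\]
We have $\ell_j^*=M^{\mc D,v_j}(f_j/v_j)^{p_j}$ if $p_j>1$, and $\ell_j^*\leq w_j$ a.e.\ if $p_j=1$. Therefore
\begin{equation}\label{eq:mass}
c_j(Q)\leq\mu_j(Q),\qquad\mu_j(\R^d)\lesssim u(E).
\end{equation}
For every $j$, including those with $p_j=\infty$, we have $\int_Qf_j\dd x\leq c_j(Q)^{a_j}\|w_j^{-1}\|_{L^{p_j'}(Q)}$. Hence
\begin{equation}\label{eq:single}
\lambda_Qv(Q)^{1/p}\leq K_Q\prod_{j=1}^mc_j(Q)^{a_j}.
\end{equation}
If $1<p_j<\infty$, then $c_j(Q)\varepsilon_j(Q)\leq\mu_j(E_Q)$, so
\begin{equation}\label{eq:carleson}
\sum_{Q\in\mc S}c_j(Q)\varepsilon_j(Q)\leq\mu_j\Big(\bigcup_{Q\in\mc S}Q\Big).
\end{equation}

Let $\Omega$ be the union, over the $3^d$ grids and all $j\in\mc J$, of the dyadic cubes with $\mu_j(Q)>\Lambda u(Q)$. By \eqref{eq:mass}, we can fix $\Lambda\eqsim1$ so that $u(\Omega)\leq\frac14u(E)$. Put $E^*:=E\setminus\Omega$. We will always take $E'\subseteq E^*$. We may thus discard the cubes that miss $E^*$ or have $\lambda_Q=0$, and assume that
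\begin{equation}\label{eq:good}
0<c_j(Q)\leq\mu_j(Q)\leq\Lambda u(Q)\qquad(Q\in\mc S,\ j\in\mc J).
\end{equation}

\section{Proof of the upper bounds in Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:AB}

In this section $u=v$, and $B$ denotes any one of the four upper bounds in Theorems~\ref{thm:A} and~\ref{thm:B}. For $\vec p=(1,\ldots,1)$, Theorem~\ref{thm:A} follows from Theorem~\ref{thm:B}(ii) and \eqref{eq:FWK}, so there we only treat the latter.

\subsection{A local estimate}

\begin{proposition}\label{prop:local}
Let $\mc F\subseteq\mc S$ have a cube $Q_0$ that contains all its other cubes. Suppose that $\mu_j(Q)\leq t_jv(Q)$ for all $Q\in\mc F$ and $j\in\mc J$. Then
\[
\sum_{Q\in\mc F}\lambda_Qv(Q)\lesssim B\Big(\prod_{j\in\mc J}t_j^{a_j}\Big)v(Q_0).
\]
\end{proposition}

We begin with some preparation. Divide $\ell_j$, and hence $\ell_j^*$, $c_j$, and $\mu_j$, by $t_j$. Put $c_0(Q):=v(Q)$ and $\nu_0:=v\dd x$. Now $c_j\leq\mu_j\leq c_0$ on $\mc F$, and by \eqref{eq:single} it suffices to show that
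\begin{equation}\label{eq:localgoal}
\sum_{Q\in\mc F}K_Q\prod_{j=0}^mc_j(Q)^{a_j}\lesssim Bv(Q_0).
\end{equation}
If $j=0$, or if $j\geq1$ and $1<p_j<\infty$, then
\begin{equation}\label{eq:packing}
\sum_{Q\in\mc F}c_j(Q)\varepsilon_j(Q)\leq v(Q_0),\qquad
\sum_{Q\in\mc F}c_j(Q)\lesssim\min\big([v]_{\FW},[v_j]_{\FW}\big)v(Q_0).
\end{equation}
The first estimate is \eqref{eq:carleson}, or the disjointness of the $E_Q$ if $j=0$. The second, with $[v]_{\FW}$, follows from $c_j\leq c_0$ and \eqref{eq:FWpack}. To obtain it with $[v_j]_{\FW}$, apply \eqref{eq:FWpack} to the maximal cubes with $\ell_j(Q)>t$:
\[
\sum_{Q\in\mc F}c_j(Q)=\int_0^\infty\!\!\sum_{\substack{Q\in\mc F\\ \ell_j(Q)>t}}\!v_j(Q)\dd t\lesssim[v_j]_{\FW}\int_0^\infty v_j\big(Q_0\cap\{\ell_j^*>t\}\big)\dd t=[v_j]_{\FW}\,\mu_j(Q_0).
\]

Call $\vec e=(e_0,\ldots,e_m)$ \emph{admissible} if $e_j\geq0$, $\sum_je_j=1$, and $e_j\leq a_j$ for $j\geq1$. For such $\vec e$ and $Q\in\mc F$,
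\begin{equation}\label{eq:admissible}
\prod_{j=0}^mc_j(Q)^{a_j}=c_0(Q)\prod_{j=1}^m\Big(\frac{c_j(Q)}{c_0(Q)}\Big)^{a_j}\leq\prod_{j=0}^mc_j(Q)^{e_j}.
\end{equation}
For $\theta\in(0,1]$, call $\vec e$ \emph{$\theta$-admissible} if in addition $e_j\geq\theta b_j/m$ for $0\leq j\leq m$.

\begin{lemma}\label{lem:stopping}
Suppose that all $p_j$ are finite, and let $\mc G:=\{Q\in\mc F:\kappa\leq K_Q<2\kappa\}$. There are $\mc P_1,\ldots,\mc P_m\subseteq\mc G$ with
\begin{equation}\label{eq:stoppack}
\sum_{P\in\mc P_k}c_k(P)\leq4v(Q_0)\qquad(1\leq k\leq m)
\end{equation}
such that, for any $\theta$-admissible vectors $\vec e^{\,1},\ldots,\vec e^{\,m}$,
\[
\sum_{Q\in\mc G}\prod_{j=0}^mc_j(Q)^{a_j}\lesssim\frac1\theta\sum_{k=1}^mS_k,\qquad S_k:=\sum_{P\in\mc P_k}\prod_{j=0}^mc_j(P)^{e^k_j}.
\]
\end{lemma}

\begin{proof}
Let $n_j(Q):=\lfloor\log_2\ell_j(Q)\rfloor$. Let $\mc P_k$ consist of the cubes of $\mc G$ that are maximal among those with the same value of $n_k$. The cubes of $\mc P_k$ with a given value of $n_k$ are disjoint, so $\sum_{P\in\mc P_k}\ell_k(P)\ind_P\leq4\ell_k^*\ind_{Q_0}$. Integrating against $\nu_k$ gives \eqref{eq:stoppack}.

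For $P\in\mc G$, let $\mc G_P$ be the set of $Q\in\mc G(P)$ with $n_j(Q)=n_j(P)$ for all $1\leq j\leq m$. Given $Q\in\mc G$, there is for each $k$ a cube $P_k\in\mc P_k$ containing $Q$ with $n_k(P_k)=n_k(Q)$. If $P$ is the smallest of $P_1,\ldots,P_m$, then $Q\in\mc G_P$, by monotonicity of the $n_j$. In view of \eqref{eq:admissible}, it remains to show that
\begin{equation}\label{eq:corona}
\sum_{Q\in\mc G_P}\prod_{j=0}^mc_j(Q)^{e_j}\lesssim\frac1\theta\prod_{j=0}^mc_j(P)^{e_j}
\end{equation}
for every $\theta$-admissible $\vec e$.

Let $Q\in\mc G_P$ and $r_j:=\nu_j(Q)/\nu_j(P)$, so that $c_j(Q)\leq2r_jc_j(P)$. We have
\[
2\geq\frac{K_Q}{K_P}=\Big(\frac{|P|}{|Q|}\Big)^m\prod_{j=0}^mr_j^{b_j}\prod_{j\geq1:\,p_j=1}\frac{\ell_j(P)}{\ell_j(Q)},
\]
and the last product is at least $2^{-m}$. Thus $\prod_jr_j^{b_j/m}\leq4|Q|/|P|$, and
\[
\prod_{j=0}^mr_j^{e_j}\leq4\Big(\frac{|Q|}{|P|}\Big)^\theta\prod_{j=0}^mr_j^{e_j-\theta b_j/m}.
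\]
The exponents $e_j-\theta b_j/m$ are nonnegative and sum to $1-\theta$. Lemma~\ref{lem:decay} gives \eqref{eq:corona}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
For the bound $K^\gamma$ we have $\vec p\neq(1,\ldots,1)$. Taking $J=\{2,\ldots,m\}$ shows that $\tau:=\gamma-1>0$. Put $\alpha_0:=\tau b_0$ and $\alpha_j:=\min(a_j,\tau b_j)$ for $j\geq1$. Note that $\alpha_j=0$ if $p_j\in\{1,\infty\}$. We claim that
\begin{equation}\label{eq:gamma}
Z_k:=a_k+\sum_{0\leq j\leq m,\ j\neq k}\alpha_j\geq1\qquad(1\leq k\leq m).
\end{equation}
Indeed, let $J:=\{j\geq1:j\neq k,\ \tau b_j\leq a_j\}$ and $D:=b_0+\sum_{j\in J}b_j$. The sum of the $a_j$ over $j\in\{1,\ldots,m\}\setminus J$ equals $D-|J|$. Hence $Z_k=\gamma D-|J|$, which is at least $1$ by the definition of $\gamma$. It follows that
\begin{equation}\label{eq:ek}
\vec e^{\,k}:=Z_k^{-1}(\alpha_0,\ldots,\alpha_{k-1},a_k,\alpha_{k+1},\ldots,\alpha_m)
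\end{equation}
is admissible, and $e^k_j\leq\tau b_j$ for $j\neq k$.

\emph{Case 1: $p_1=\infty$.} Here $e^1_1=0$. By \eqref{eq:admissible}, Lemma~\ref{lem:product}, H\"older's inequality, and \eqref{eq:packing}, the left-hand side of \eqref{eq:localgoal} is at most a multiple of
\[
K^{1+\tau}\sum_{Q\in\mc F}\prod_{j\neq1}\big(c_j(Q)\varepsilon_j(Q)\big)^{e^1_j}\leq K^\gamma v(Q_0).
\]
For Theorem~\ref{thm:B}(i) and (iii), use \eqref{eq:admissible} with $\vec e=(1,0,\ldots,0)$ and $\vec e=(a_0,\ldots,a_m)$, respectively. Then apply H\"older's inequality and the second estimate in \eqref{eq:packing}.

\emph{Case 2: $p_1<\infty$.} Apply Lemma~\ref{lem:stopping} for each $\kappa\in\{1,2,4,\ldots\}$ with $\kappa\leq K$. The sum of these $\kappa$ is at most $2K$. It therefore suffices to choose $\theta$ and $\theta$-admissible vectors for which
\[
\theta^{-1}S_k\lesssim(B/K)\,v(Q_0)\qquad(1\leq k\leq m).
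\]

For Theorem~\ref{thm:A}, take \eqref{eq:ek}. We have $e_j^k>0$ whenever $b_j>0$, so these vectors are $\theta$-admissible with $\theta\eqsim1$. By Lemma~\ref{lem:product}, H\"older's inequality, \eqref{eq:stoppack}, and \eqref{eq:packing},
\[
S_k\lesssim K^\tau\sum_{P\in\mc P_k}c_k(P)^{e_k^k}\prod_{j\neq k}\big(c_j(P)\varepsilon_j(P)\big)^{e^k_j}\lesssim K^{\gamma-1}v(Q_0).
\]

For Theorem~\ref{thm:B}(i), we have $0<a_1<1$ and $a_1=\min_{j\geq1}a_j$. Take $e_k^k=a_1$ and $e^k_j=\min(a_1,b_1/m)$ for the other $j\geq1$, and let $e_0^k$ complete the sum to $1$. All entries are positive, so $\theta\eqsim1$. Since $c_j\leq c_0$, we obtain from \eqref{eq:stoppack} and \eqref{eq:packing} that
\[
S_k\leq\sum_{P\in\mc P_k}c_k(P)^{a_1}v(P)^{b_1}\lesssim[v]_{\FW}^{b_1}v(Q_0).
\]

For Theorem~\ref{thm:B}(ii), we have $b_0=m$ and $b_j=0$ for $j\geq1$. Take $e_0^k=\theta$ and $e^k_k=1-\theta$, with all other entries $0$. As above, $S_k\lesssim[v]_{\FW}^\theta v(Q_0)$. Choose $\theta=(1+\log[v]_{\FW})^{-1}$.

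For Theorem~\ref{thm:B}(iii), take $\vec e^{\,k}=(a_0,\ldots,a_m)$, whose entries are all positive. Apply H\"older's inequality, using \eqref{eq:stoppack} for the index $k$ and the second estimate in \eqref{eq:packing} for the others.
\end{proof}

\subsection{From the local to the global estimate}

We prove \eqref{eq:goal} with $E'=E^*$. For a tuple $\vec n=(n_j)_{j\in\{0\}\cup\mc J}$ of nonnegative integers, let $\mc S_{\vec n}$ consist of the $Q\in\mc S$ with
\[
2^{-n_0-1}<\frac{v(Q\cap E)}{v(Q)}\leq2^{-n_0},\qquad2^{-n_j-1}<\frac{\mu_j(Q)}{\Lambda v(Q)}\leq2^{-n_j}\quad(j\in\mc J).
\]
By \eqref{eq:good}, every cube that contributes to \eqref{eq:goal} lies in one of these families. The maximal cubes of $\mc S_{\vec n}$ are disjoint. By \eqref{eq:mass}, their total $v$-measure is $\lesssim2^{\min_jn_j}v(E)$. Put $s(\vec n):=n_0+\sum_{j\in\mc J}a_jn_j$, and note that $s(\vec n)\geq(1+\frac1p)\min_jn_j$. Proposition~\ref{prop:local}, applied inside each maximal cube, yields
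\[
\sum_{Q\in\mc S_{\vec n}}\lambda_Qv(Q\cap E)\lesssim B\,2^{-s(\vec n)+\min_jn_j}v(E)\leq B\,2^{-s(\vec n)/(p+1)}v(E).
\]
Summing over $\vec n$ proves \eqref{eq:goal}, and with it the upper bounds in Theorems~\ref{thm:A} and~\ref{thm:B}.\qed

\section{Proof of the upper bound in Theorem~\ref{thm:C}}\label{sec:C}

Now $u=1$. We keep the setting of Section~\ref{sec:reduction} and write $\pi_Q:=v(Q\cap E)/v(Q)$.

\begin{lemma}\label{lem:density}
If $j\in\mc J$ and $s>0$, then $\sum_{Q\in\mc S}c_j(Q)\pi_Q^s\lesssim_s[v]_{\FW}|E|$.
\end{lemma}

\begin{proof}
By \eqref{eq:good}, $\mc S$ is the union of the families
\[
\mc S_n:=\{Q\in\mc S:2^{-n-1}\Lambda|Q|<\mu_j(Q)\leq2^{-n}\Lambda|Q|\},\qquad n\geq0.
\]
Sparseness and \eqref{eq:mass} give $\sum_{Q\in\mc S_n}|Q|\lesssim2^n|E|$. By \eqref{eq:Ainfty}, the cubes of $\mc S_n$ with $|Q\cap E|\leq2^{-n/2}|Q|$ therefore contribute $\lesssim2^{-sc_dn/(2[v]_{\FW})}|E|$. For the remaining cubes of $\mc S_n$, sparseness gives $\sum|Q|\lesssim2^{n/2}|E|$, so they contribute $\lesssim2^{-n/2}|E|$. Sum over $n$.
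\end{proof}

Fix $\rho\geq\max(1,p)$ and let $\tau:=\rho-1$. For $j\geq1$ put
\[
\alpha_j:=\min(a_j,\tau b_j),\qquad\zeta_j:=a_j-\alpha_j=(1-\rho b_j)_+.
\]
Let $\zeta:=\sum_j\zeta_j\leq\frac1p$ and $B:=K^\rho[v]_{\FW}^\zeta$. We prove \eqref{eq:goal}, which gives \eqref{eq:multmixed}. The bound $K^\delta$ then follows from \eqref{eq:FWK}. As before, $\alpha_j>0$ only if $1<p_j<\infty$.

\begin{proof}[Proof of \eqref{eq:multmixed} in the case $p>1$]
Let $g:=\ind_Ew/v$, so that $\int g^{p'}v\dd x=|E|$. Fix $r\in(1,p')$ and put
\[
d_Q:=\Big(\frac1{v(Q)}\int_Qg^rv\dd x\Big)^{p'/r}v(Q).
\]
The boundedness of $M^{\mc D,v}$ on $L^{p'/r}(v)$ gives $\sum_{Q\in\mc S}d_Q\varepsilon_0(Q)\lesssim|E|$. Since $g$ is supported in $E$, H\"older's inequality gives
\[
w(Q\cap E)\leq d_Q^{a_0}v(Q)^{1/p}\pi_Q^{1/r'}.
\]
(A similar step occurs in \cite{BYY26}.) We have $a_0\leq\tau b_0$ because $\rho\geq p$, and also $\zeta\leq1$. Thus \eqref{eq:single} and Lemma~\ref{lem:product} give
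\[
\lambda_Qw(Q\cap E)\lesssim K^\rho\big(d_Q\varepsilon_0(Q)\big)^{a_0}\prod_{j=1}^m\big(c_j(Q)\varepsilon_j(Q)\big)^{\alpha_j}\big(c_j(Q)\pi_Q^{1/r'}\big)^{\zeta_j}.
\]
The exponents $a_0,\alpha_j,\zeta_j$ sum to $1$. Summing over $Q$ with H\"older's inequality, \eqref{eq:carleson}, \eqref{eq:mass}, and Lemma~\ref{lem:density} gives \eqref{eq:goal} with $E'=E^*$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:multmixed} in the case $p\leq1$]
Since $p\zeta\leq1$, \eqref{eq:single} and Lemma~\ref{lem:product} give
\[
\lambda_Q^pv(Q\cap E)\lesssim K^{p\rho}\prod_{j=1}^m\big(c_j(Q)\varepsilon_j(Q)\big)^{p\alpha_j}\big(c_j(Q)\pi_Q\big)^{p\zeta_j}.
\]
The exponents again sum to $1$. Hence, for every sparse collection,
\begin{equation}\label{eq:ellp}
\sum_{Q\in\mc S}\lambda_Q^pv(Q\cap E^*)\lesssim B^p|E|.
\end{equation}
Let $\mc M^{\mc D}\vec f:=\sup_{Q\in\mc D}\lambda_Q\ind_Q$. The multilinear Calder\'on--Zygmund decomposition \cite{DLP15} provides a $\frac12$-sparse $\mc S\subseteq\mc D$ with $\mc M^{\mc D}\vec f\lesssim\sup_{Q\in\mc S}\lambda_Q\ind_Q$ a.e. So \eqref{eq:ellp} implies $\int_{E^*}(w\mc M^{\mc D}\vec f)^p\dd x\lesssim B^p|E|$. By Chebyshev's inequality, for a sufficiently large $C\eqsim1$ the set
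\[
E':=\{x\in E^*:w(x)\mc M^{\mc D}\vec f(x)\leq CB\text{ for each of the $3^d$ grids}\}
\]
has $|E'|\geq\frac12|E|$. On $Q\cap E'$ we have $\lambda_Qw\leq(CB)^{1-p}\lambda_Q^pv$. A second application of \eqref{eq:ellp} proves \eqref{eq:goal}.
\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}

The weights $w_j\equiv1$ take care of bounded $t$. The functions $\Phi(t)$ and $t^\delta$ are doubling, so it suffices to give examples for all large $N$ that are powers of $2$.

\subsection{Reduction to the line}
We regard weights on $\R$ as weights on $\R^d$ that depend only on the first coordinate. This preserves $[\vec w]_{\vec p}$ and does not increase Fujii--Wilson constants. For bounded $f_j\geq0$ supported in $[0,1]$, let $F_j:=f_j\otimes\ind_{[-2,2]^{d-1}}$. For $x\in[-1,1]\setminus\operatorname{supp}f_1$, let
\[
R^\pm\vec f(x):=\int_{\R^m}\frac{(x-y_1)_\pm}{\Delta^{m+1}}\prod_{j=1}^mf_j(y_j)\dd\vec y,\qquad\Delta^2:=\sum_{j=1}^m(x-y_j)^2.
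\]
If $x'\in[-1,1]^{d-1}$ and $0<\Delta\lesssim1$, then
\[
\int_{[-2,2]^{m(d-1)}}\Big(\Delta^2+\sum_j|x'-y_j'|^2\Big)^{-\frac{md+1}2}\dd\vec y\,'\eqsim\Delta^{-m-1}.
\]
Hence $\mc R\vec F(x,x')$ is the difference of two nonnegative numbers, comparable to $R^+\vec f(x)$ and $R^-\vec f(x)$, respectively. It therefore suffices to work on $\R$, bounding one of $R^\pm\vec f$ from below and showing that the other is negligible.

\subsection{Theorems~\ref{thm:A} and~\ref{thm:B} in the case $\vec p\neq(1,\ldots,1)$}\label{sec:power}

Let $k\in\{0,1\}$ and $N_0,\ldots,N_m\in[1,N]$ with $N_k=1$. Write $w_0:=1/w$. Define
\[
w_j(x):=|x|^{b_j(1-1/N_j)}\qquad(0\leq j\leq m,\ j\neq k),
\]
and determine $w_k$ by $\prod_{j=0}^mw_j=1$. For $1\leq j\leq m$, let
\[
f_j(y):=y^{-a_j}w_j(y)^{-1}\ind_{[2^{-3N},1]}(y).
\]
Then $\|\vec f\|_{L^{\vec p}_{\vec w}}\eqsim N^{1/p}$, and $R^+\vec f(x)=0$ for $x<0$.

\begin{lemma}\label{lem:power}
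We have $[\vec w]_{\vec p}\lesssim\prod_{j=0}^mN_j^{b_j}$. Moreover, with $\Pi:=\prod_{j=0}^mN_j$,
\[
w(x)R^-\vec f(x)\gtrsim\Pi\,|x|^{-1/p}\qquad\text{for }x\in X:=[-2^{-N},-2^{-2N}].
\]
\end{lemma}

\begin{proof}
Call an interval $I$ \emph{far} if $\operatorname{dist}(I,0)\geq|I|$. On a far interval each $w_j$ is comparable to a constant, so $K_I\lesssim1$. Any other interval lies in some $(-r,r)$ with $r\lesssim|I|$. On $(-r,r)$, the $L^{1/b_j}$ average of $w_j^{-1}$ equals $N_j^{b_j}/w_j(r)$ for $j\neq k$. For $j=k$ it is at most $1/w_k(r)$, because $w_k^{-1}$ is a nonnegative power of $|x|$. This proves the first claim.

Let $x\in X$ and $|x|\leq r\leq1$. For $j\geq1$,
\[
\int_{2^{-N_j}r}^rf_j\dd y\gtrsim N_j\frac{r^{b_j}}{w_j(r)}.
\]
For $j\neq k$ this holds because $yf_j(y)=y^{b_j/N_j}$, and for $j=k$ because $N_k=1$. On the box $\prod_{j=1}^m[2^{-N_j}r,r]$ we have $\Delta\lesssim r$. We also have $y_1-x\gtrsim r$ there, provided that $k=1$ or $r=|x|$. In these cases the box contributes
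\[
\gtrsim\Big(\prod_{j=1}^mN_j\Big)\frac{r^{-1/p}}{w(r)}
\]
to $R^-\vec f(x)$. If $k=0$, take $r=|x|$. If $k=1$, add the contributions of $r=2^i|x|$ for the integers $0\leq i\leq N_0$. These boxes have disjoint interiors, and $r^{-1/p}/w(r)=r^{-1/(pN_0)}$ is comparable to its value at $r=|x|$.
\end{proof}

Take $k=1$ and $J\subseteq\{2,\ldots,m\}$. Let $N_j=N$ for $j\in\{0\}\cup J$, and $N_j=1$ otherwise. Then $v=|x|^{-1+1/N}$, so $v(X)=N/4$ and $[v]_{\FW}\lesssim[v]_{A_1}\lesssim N$. Lemma~\ref{lem:power} gives $R^-\vec f\gtrsim N^{1+|J|}$ on $X$. Hence
\begin{equation}\label{eq:lower}
\|\mc R\|_{\meas}\gtrsim N^{1+|J|},\qquad[\vec w]_{\vec p}\lesssim N^{\frac1p+\sum_{j\in J}\frac1{p_j'}}.
\end{equation}
Since $b_1=\max_{j\geq1}b_j$, the maximum defining $\gamma$ is attained by a set $J$ with $1\notin J$. This proves the lower bound in Theorem~\ref{thm:A}.

For $J=\{2,\ldots,m\}$ we get $[v]_{\FW}^{b_1}[\vec w]_{\vec p}\lesssim N^{b_1}N^{m-b_1}\lesssim\|\mc R\|_{\meas}$. So Theorem~\ref{thm:B}(i) is attained, which also forces $[v]_{\FW}\eqsim N$. The bound in (iii) never exceeds that in (i), so it is attained as well.\qed

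\subsection{Theorems~\ref{thm:A} and~\ref{thm:B} in the case $\vec p=(1,\ldots,1)$}

Let $N=2^L$. To an interval $I=[a,a+h)$ we attach the interval $Z_I:=[a,a+h/N)$ and the \emph{children}
\[
I_i:=\big[a+\tfrac542^{-i}h,\ a+\tfrac742^{-i}h\big),\qquad1\leq i\leq L.
\]
These intervals are disjoint, and the children have total length $qh$, where $q:=\frac12(1-\frac1N)$. Starting from $[0,1)$ as generation $0$, let $U_n$ be the union of the intervals of generation $n$. Define
\[
v:=\begin{cases}1&\text{outside }U_0,\\2^n&\text{on }U_n\setminus U_{n+1},\ 0\leq n<N,\\2^{N-1}(N+1)&\text{on }U_N.\end{cases}
\]
Since $1+qN=\frac12(N+1)$, backward induction gives
\begin{equation}\label{eq:avg}
\avg{v}_{1,I}=2^{n-1}(N+1)\quad\text{for $I$ of generation }n\leq N.
\end{equation}
In particular $v(U_N)=\frac12(1-\frac1N)^N(N+1)\eqsim N$.

\begin{lemma}\label{lem:A1}
$[v]_{A_1}\lesssim N$.
\end{lemma}

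\begin{proof}
Let $I$ have generation $n\leq N$, and let $S$ be an initial or final segment of $I$. We claim that $v(S)\lesssim2^nN|S|$. This is clear for $n=N$. For $n<N$, by \eqref{eq:avg} it suffices to check that the children meeting $S$ have total length at most $4|S|$. A final segment that meets a child has length at least $|I|/8$. If $I_i$ is the largest child met by an initial segment $S$, then $|S|\geq2^{-i}|I|\geq\sum_{i'\geq i}|I_{i'}|$. This proves the claim.

Now let $x$ belong to an interval $I'$. If $x\in U_N$, then $v(x)=\max v$. Otherwise there is $n<N$ with $v(x)=2^n$ and $x\notin U_{n+1}$. Outside $U_{n+1}$ we have $v\leq2^n$, and $I'$ meets each interval of generation $n+1$ in an initial or final segment, if at all. Thus $v(I')\lesssim Nv(x)|I'|$.
\end{proof}

Take $w_1:=v^m$ and $w_j:=1$ for $j\geq2$. Then $w^p=v$ and $[\vec w]_{\vec p}=[v]_{A_1}^m\lesssim N^m$. Let
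\[
g:=N\sum_I\ind_{Z_I},\qquad f_1:=gv^{1-m},\qquad f_j:=v\ind_{[0,1)}\quad(j\geq2),
\]
where the sum is over all intervals of generations $0,\ldots,N-1$. We have $\int f_1w_1\dd x=\sum_{n<N}(2q)^n\leq N$, so $\|\vec f\|_{L^{\vec p}_{\vec w}}\lesssim N^m$.

For $x\in U_N$, let $I^n$ be the interval of generation $n$ containing $x$. Define $i_n=i_n(x)$ by $I^{n+1}=(I^n)_{i_n}$.

\begin{lemma}\label{lem:pm}
On $U_N$ we have $R^+\vec f\gtrsim N^{m-1}\sum_{n<N}2^{i_n}$ and $R^-\vec f\lesssim N^{m-1}\sum_{n<N}i_n$.
\end{lemma}

\begin{proof}
Fix $n<N$ and let $r:=2^{-i_n}|I^n|$. If $y_1\in Z_{I^n}$ and $y_2,\ldots,y_m\in I^{n+1}$, then $x-y_1\eqsim\Delta\eqsim r$. By \eqref{eq:avg}, this region contributes
\[
\eqsim r^{-m}\cdot2^{-n(m-1)}|I^n|\cdot(2^nNr)^{m-1}=N^{m-1}2^{i_n}
\]
to $R^+\vec f(x)$. The regions for different $n$ are disjoint, so the first estimate follows.

By Lemma~\ref{lem:A1}, $v([x-r,x+r])\lesssim rNv(y_1)$ whenever $r\geq|x-y_1|$. Splitting the integral according to $\Delta\eqsim2^l|x-y_1|$, $l\geq0$, we find that
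\[
\int_{\R^{m-1}}\frac{|x-y_1|}{\Delta^{m+1}}\prod_{j=2}^mv(y_j)\dd y_j\lesssim\frac{(Nv(y_1))^{m-1}}{|x-y_1|}.
\]
Therefore $R^-\vec f(x)\lesssim N^{m-1}\int_x^\infty\frac{g(y)}{y-x}\dd y$. Any $y>x$ with $g(y)>0$ lies in a child $I=(I^n)_i$ with $n<N$ and $i<i_n$. Such a child satisfies $\operatorname{dist}(x,I)\geq|I|/2$ and $\int_Ig\dd y\leq|I|\sum_{l\geq0}q^l\leq2|I|$. So each of these children contributes at most $4$ to the last integral.
\end{proof}

With respect to normalized Lebesgue measure on $U_N$, the variables $i_0,\ldots,i_{N-1}$ are independent. Each takes the value $i\in\{1,\ldots,L\}$ with probability $2^{-i}/(1-\frac1N)$. Hence
\[
\mathbf E\,2^{i_n}\geq L,\qquad\mathbf E\,4^{i_n}\leq4N,\qquad\mathbf E\,i_n\leq4.
\]
Chebyshev's inequality shows that $\sum_n2^{i_n}<NL/2$ has probability at most $16/L^2$. Markov's inequality shows that $\sum_ni_n>16N$ has probability at most $\frac14$. For large $L$, Lemma~\ref{lem:pm} thus gives $R^+\vec f\gtrsim N^mL$ and $R^-\vec f\lesssim N^m$ on at least half of $U_N$. Since $v$ is constant on $U_N$, this set has $v$-measure $\eqsim N$. As $p=1/m$, we conclude that
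\[
\|\mc R\|_{\meas}\gtrsim N^m\log N,\qquad[\vec w]_{\vec p}\lesssim N^m,\qquad[v]_{\FW}\lesssim N.
\]
This completes the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}.\qed

\subsection{Theorem~\ref{thm:C}}

We modify the weights of Section~\ref{sec:power} so that, in each dyadic shell of $X$, a fixed proportion of the mass sits at one common level of $w|\mc R\vec f|$.

For $N\leq i<2N$, let $S_i:=[-2^{-i},-2^{-i-1})$ and let $z_i$ be its center. Put $\epsilon:=2^{-2N-2}$ and $G_i:=[z_i-\epsilon,z_i+\epsilon]\subseteq S_i$. Define
\[
\psi_i(x):=\frac{|S_i|}{\epsilon}\ind_{G_i}(x)+\frac{|S_i|}{N|x-z_i|}\ind_{S_i\setminus G_i}(x).
\]
Then $\int\psi_i\dd x\lesssim|S_i|$ and $\psi_i(x)\leq|S_i|/\max(\epsilon,|x-z_i|)$. These two estimates imply
\begin{equation}\label{eq:Mpsi}
M\psi_i(x)\lesssim\frac{|S_i|}{\max(\epsilon,|x-z_i|)}\lesssim1+N\psi_i(x).
\end{equation}
For $H\in[1,N]$, let $\phi:=1+H\sum_i\psi_i$ and $\widetilde w_j:=w_j\phi^{a_j}$ for $1\leq j\leq m$. The product of these weights is $\widetilde w=w\phi^{1/p}$.

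\begin{lemma}\label{lem:spikes}
For the weights $\widetilde w_1,\ldots,\widetilde w_m$, the $A_{\vec p}$ characteristic $\widetilde K$ and the multiplier norm satisfy
\[
\widetilde K\lesssim N^{1/p}+H^{1/p}\prod_{j=0}^mN_j^{b_j},\qquad\|\mc R\|_{\mult}\gtrsim H^{1/p}\,\Pi.
\]
\end{lemma}

\begin{proof}
A far interval $I$ meets at most two of the $S_i$. So \eqref{eq:Mpsi} and $H\leq N$ give $\avg{\phi}_{1,I}\lesssim N\inf_I\phi$. The $w_j$ are comparable to constants on $I$, whence $\widetilde K_I\lesssim N^{1/p}$. For the other intervals it suffices to consider $(-r,r)$. We have $\widetilde w_j^{-1}\leq w_j^{-1}$. We also have $\int_{-r}^rv\phi\dd x\lesssim H\int_{-2r}^{2r}v\dd x$, because $v$ is comparable to a constant on each $S_i$. The first estimate now follows from Lemma~\ref{lem:power}.

Since $\phi=1$ on $[0,1]$, the norm of $\vec f$ is still $\eqsim N^{1/p}$. On $G_i$ we have $\phi(x)\gtrsim H|x|/\epsilon$. By Lemma~\ref{lem:power}, $\widetilde wR^-\vec f\gtrsim\Pi(H/\epsilon)^{1/p}$ on $\bigcup_iG_i$, a set of measure $2N\epsilon$. This gives the second estimate.
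\end{proof}

Suppose that $s_0,\ldots,s_m\in[0,1]$ satisfy
\begin{equation}\label{eq:budget}
\sum_{j=0}^ms_jb_j\leq\frac1p
\end{equation}
and $s_0s_1=0$. Choose $k\in\{0,1\}$ with $s_k=0$, and set $N_j:=N^{s_j}$ and $H:=N^{1-p\sum_js_jb_j}$. Lemma~\ref{lem:spikes} gives
\[
\widetilde K\lesssim N^{1/p},\qquad\|\mc R\|_{\mult}\gtrsim(N^{1/p})^{1+p\sum_js_ja_j}.
\]
It remains to choose the $s_j$ so that $1+p\sum_js_ja_j\geq\delta$.

List the indices $j\in\{0,\ldots,m\}$ with $a_j>0$ in order of nondecreasing $b_j$. Break ties so that $1$, if listed, comes after $2,\ldots,m$. Give each listed index in turn the largest $s_j\leq1$ allowed by \eqref{eq:budget}, and put $s_j=0$ for the unlisted ones.

We check that $s_0s_1=0$. Since $b_0=\frac1p$, equality holds in \eqref{eq:budget} once the index $0$ has been treated. If $s_0,s_1>0$, it follows that all of $1,\ldots,m$ precede $0$ and have $s_j=1$. Then $m-\frac1p<\frac1p$. But $a_0>0$ means $p>1$, which contradicts $m\geq2$.

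If equality in \eqref{eq:budget} is first reached at the index $i$, let $\rho:=1/b_i>1$. If it is never reached, let $\rho:=1$. In both cases $s_j=1$ when $\rho b_j<1$, $s_j=0$ when $\rho b_j>1$, and $(\rho-1)p\sum_js_jb_j=\rho-1$. Writing $a_j=(1-\rho b_j)+(\rho-1)b_j$, we obtain
\[
1+p\sum_{j=0}^ms_ja_j=\rho+p\sum_{j=0}^m(1-\rho b_j)_+=\max(\rho,p)+p\sum_{j=1}^m(1-\rho b_j)_+\geq\delta.
\]
This completes the proof of Theorem~\ref{thm:C}.\qed

\appendix

\section{Concluding remarks}\label{app}

We explain the conflicts with earlier statements mentioned in the introduction. Let $m\geq2$.

The second estimate of \cite[Theorem~A]{NSS24} asserts, for $p>1$ and finite $p_j$, that
\[
\|T\|_{\meas}\lesssim C_{\vec w}[\vec w]_{\vec p},\qquad C_{\vec w}:=\max_{1\leq k\leq m}\ \min_{0\leq j\leq m,\ j\neq k}[v_j]_{\FW}^{1/p_k'}.
\]
Consider the example \eqref{eq:lower} with $J=\varnothing$. Here $v_j=1$ for $j\geq2$, and $v_1=|x|^c$ with $0\leq c\leq p_1'/p$. Hence $C_{\vec w}\lesssim1$ and $[\vec w]_{\vec p}\lesssim N^{1/p}$, while $\|\mc R\|_{\meas}\gtrsim N$. So the estimate fails. The same example at $\vec p=(6,6)$ contradicts \cite[Theorem~1.1]{Zh23}. In the notation of \cite{NSS24}, the last application of H\"older's inequality in the proof uses the exponent
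\[
\theta_k-r\alpha_k=-\Big(1-\frac1m\Big)\frac{p_m'}{r'p_k},
\]
which is negative. Theorem~\ref{thm:B}(iii) is a valid substitute.

For $p<1$, \cite[Theorem~B]{NSS24} asserts that $\|T\|_{\mult}\lesssim[v]_{\FW}[\vec w]_{\vec p}$ for a class of operators containing $\mc R$. By \eqref{eq:FWK} this would give the exponent $1+\frac1m$ at $\vec p=(1,\ldots,1)$, whereas the optimal exponent there is $\delta=2$. In that proof, the $L^r$ bounds of the maximal operator contribute the factor $r'$ rather than $(r')^p$. With this correction, the argument of \cite{NSS24} gives $[v]_{\FW}^{1/p}[\vec w]_{\vec p}$ under their $\ell^p$-type hypothesis. This is the case $\rho=1$ of \eqref{eq:multmixed}.

\end{document}
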